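\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{literaturetheorem}{Theorem}
\renewcommand{\theliteraturetheorem}{\Alph{literaturetheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{Online Discrepancy for Sub-Exponential Product Distributions\\
via a Moving Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wengiel (2026) proved that random vectors in $\R^n$ with independent unit-variance coordinates of $\psi_1$-norm at most $\sigma$ can be signed online so that, at any time fixed in advance, the signed sum has $\ell_\infty$-norm $O(\sigma^4\sqrt n)$ except with probability $\exp(-\Omega(\sigma^3\sqrt n))$.
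We give a short elementary proof.
The algorithm stores a threshold next to the signed sum. At each arrival it takes the best of four moves for an explicit potential: either sign, combined with a unit step of the threshold up or down.
The analysis consists of Taylor's theorem, a fourth-moment estimate, and three cases.
It uses no convex duality and solves no equation, and the cost per arrival drops from $O(n\log(2n\sigma))$ to $O(n)$.

\smallskip
The same three cases prove the companion bound $O(\sigma^4\sqrt k)$ for Bernoulli-masked inputs of expected support size $k\ge\log^2(2n)$, and show that its centering assumption is unnecessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In online discrepancy minimization, vectors $v_1,v_2,\ldots\in\R^n$ arrive in sequence, and each must receive a sign $x_t\in\{\pm1\}$ before the next one is seen. The goal is to make $\norm{\sum_{t\le T}x_tv_t}_\infty$ small at a time $T$ that is fixed in advance and unknown to the algorithm. This quantity is the \emph{terminal discrepancy}. Offline, Spencer's theorem \cite{Spe85} gives the bound $O(\sqrt n)$ for $n$ vectors in $[-1,1]^n$. Online, an adversary who sees the earlier signs can force growth of order $\sqrt T$ as soon as $n\ge2$.

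\paragraph{Random inputs at arbitrary horizons.}
Bansal and Spencer \cite[Theorem~3.4]{BS20} showed that for uniformly random vectors in $\{\pm1\}^n$, the bound $O(\sqrt n)$ is attainable online at every $T$. Their strategy alternates between a barrier rule and a majority rule, the second of which brings coordinates back after the barrier has failed. Wengiel extended the bound to unbounded inputs, including Gaussian ones. Write $\norm Z_{\psi_1}:=\inf\{s>0:\E e^{|Z|/s}\le2\}$.

\begin{literaturetheorem}[{\cite[Theorem~1]{Wen26a}}]
\label{thm:A}
There are absolute constants $c,C>0$ and, for each $n$ and $\sigma$, a deterministic online algorithm using $O(n\log(2n\sigma))$ real operations per arrival with the following property. If all entries $v_t(i)$ are independent, with variance one and $\psi_1$-norm at most $\sigma$, then for every fixed $T$,
\[
 \P\Bigl(\Bigl\|\sum_{t=1}^Tx_tv_t\Bigr\|_\infty>C\sigma^4\sqrt n\Bigr)\le\exp(-c\sigma^3\sqrt n).
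\]
\end{literaturetheorem}

The potential in that proof is the value of a concave maximization over a simplex. Much of the argument describes the maximizer, compares the values at consecutive states, and controls the error of computing the maximizer approximately. We show that these steps can be omitted.

\subsection{Main results}

Our first theorem contains Theorem~\ref{thm:A}, with a smaller operation count. Throughout, $C$ denotes an absolute constant.

\begin{theorem}[Dense inputs]
\label{thm:dense}
Let all entries $v_t(i)$ be independent, with variance one and $\psi_1$-norm at most $\sigma$. The deterministic rule \eqref{eq:rule} below depends only on $n$ and $\sigma$ and uses $O(n)$ real arithmetic operations per arrival. For every fixed $T\ge1$ and every $r\ge0$, its signs satisfy
\[
 \P\Bigl(\Bigl\|\sum_{t=1}^Tx_tv_t\Bigr\|_\infty>C\sigma^4\sqrt n+16\sigma r\Bigr)\le e^{-r}.
\]
\end{theorem}

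The choice $r=\sigma^3\sqrt n$ gives Theorem~\ref{thm:A}. As in that theorem, the entries may have nonzero means and different laws, and $n$ is arbitrary.

\paragraph{Sparse inputs.}
The second main theorem of \cite{Wen26a} concerns inputs $v_t=\xi_t\odot w_t$, the coordinatewise product of a Bernoulli \emph{mask} $\xi_t$ and a vector $w_t$ of \emph{marks}. Our argument covers this model after a change of one scalar function.

\begin{theorem}[Sparse inputs]
\label{thm:sparse}
Let $1\le k\le n$, and let all variables $\xi_t(i)$ and $w_t(i)$ be independent. Suppose that each $\xi_t(i)$ is Bernoulli with mean $k/n$, and that each $w_t(i)$ has variance one and $\psi_1$-norm at most $\sigma$. A deterministic online rule depending only on $n,k,\sigma$ satisfies, for every fixed $T\ge1$ and every $r\ge0$,
\[
 \P\Bigl(\Bigl\|\sum_{t=1}^Tx_t(\xi_t\odot w_t)\Bigr\|_\infty>C\sigma^4\bigl(\sqrt k+\log(2n)\bigr)+16\sigma r\Bigr)\le e^{-r}.
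\]
\end{theorem}

For $k\ge\log^2(2n)$, the choice $r=\sigma^3\sqrt k$ gives discrepancy $O(\sigma^4\sqrt k)$ with failure probability $\exp(-\sigma^3\sqrt k)$. This is \cite[Theorem~2]{Wen26a} without its assumption that the marks are centered. We do not reprove the finer confidence profiles, the sub-Gaussian refinements, or the lower bounds of that paper.

\paragraph{Proof strategy.}
We penalize the coordinates according to their position relative to a threshold $\theta$. The threshold is not optimized. It is one more coordinate of the state, which moves by $\pm1$ in the direction that the algorithm prefers. If it is far from its best position, its own step pays for the second-order loss in the potential. If it is close, the choice of sign pays, unless the potential is already small. The proof of Theorem~\ref{thm:dense} is contained in Sections~\ref{sec:overview}--\ref{sec:dense} and relies on no outside result.

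\subsection{Comparison with previous work}

\paragraph{The regularization proof.}
The closest work is \cite{Wen26a}, which builds on the regularized maximum of Pesenti and Vladu \cite{PV23} and contains the only earlier proof of Theorem~\ref{thm:A} that we know. Apart from an additive constant and the coefficient of $\theta$, our potential is the scalar dual objective of that regularized maximum. This objective appears in \cite[Appendix~A.1]{Wen26a}, where it is minimized in order to evaluate the potential numerically. Our contribution is to use it as a Lyapunov function of both variables, without minimizing it. Table~\ref{tab:comparison} lists what this removes.

Four steps are adapted from \cite[Sections~3 and~4.1]{Wen26a} and are proved here in short form. They are the symmetrization and sixth-moment interpolation in Lemma~\ref{lem:projection}, the recursion in Lemma~\ref{lem:terminal}, the product bound for the remainder in Lemma~\ref{lem:step}, and the comparison of Euclidean norms in Case~2 of Lemma~\ref{lem:drift}.

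\begin{table}[t]
\centering
\small
\caption{The two proofs compared.}
\label{tab:comparison}
\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}p{0.2\textwidth}p{0.44\textwidth}p{0.28\textwidth}@{}}
\toprule
\textbf{Step} & \textbf{Wengiel \cite{Wen26a}} & \textbf{This paper}\\
\midrule
Potential & Constrained maximum, KKT conditions & Explicit sum\\
Increment & Fenchel conjugates of a Bregman divergence & Taylor's theorem\\
Normalization & Root of a scalar equation, found by bisection & Not imposed\\
Approximation & Gradient perturbation and signing-error bounds & Not needed\\
Dense cost per arrival & $O(n\log(2n\sigma))$ & $O(n)$\\
Sparse inputs & Second potential, coupling lemma, randomized comparison rule, head--tail functional & The same three cases\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Barriers and thresholds.}
Reciprocal barriers whose position shifts during the process go back to Batson, Spielman and Srivastava \cite{BSS12}, and they motivated the potential in \cite{BS20}. Treating a threshold as an extra decision variable is familiar from the work of Rockafellar and Uryasev \cite{RU00}. Lemma~\ref{lem:projection} is an instance of the fourth moment method \cite{Ber97}, and Lemma~\ref{lem:terminal} is a case of Hajek's drift argument \cite{Haj82}.

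\paragraph{Sparse inputs with fixed support size.}
Our sparse weight function is an inverse square continued by an exponential. Altschuler and Tikhomirov \cite[Section~3.1]{AT26} used a profile of this shape for binary vectors with a fixed number of ones. Wengiel \cite{Wen26b} translated their profile with the state and obtained terminal bounds at every horizon, using a rule that also gives priority to exceptional coordinates. These results concern entries in $\{0,\pm1\}$. At full support, \cite{Wen26b} recovers the Rademacher bound $O(\sqrt n)$ with polynomially small failure probability.

\section{Technical overview and preliminaries}
\label{sec:overview}

\paragraph{Normalization.}
We divide the inputs by $\sigma$. A normalized dense input, or a normalized vector of marks, is then a vector $Y$ satisfying
\begin{equation}\label{eq:Y}
 Y_1,\ldots,Y_n\text{ are independent},\qquad
 \operatorname{Var}Y_i=\sigma^{-2},\qquad \E e^{|Y_i|}\le2.
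\end{equation}
Since $e^y\ge1+y^2$ and $e^y\ge1+y^6/6!$ for $y\ge0$, this forces $\sigma\ge1$ and $\E Y_i^6\le6!$. We fix
\[
 K:=2^{21}\sigma^3,
\]
with no attempt to optimize the constant. The history up to time $t$ is denoted by $\Fc_t$.

\paragraph{The potential and the signing rule.}
Take a reciprocal barrier and continue it by a tangent line:
\[
 h(s):=\begin{cases}K^2/(K-s),&s\le0,\\ K+s,&s\ge0.\end{cases}
\]
This function is continuously differentiable, with $h'(s)=(1-s/K)^{-2}$ for $s\le0$. Hence
\begin{equation}\label{eq:h}
 0<h'\le1,\qquad 0\le h''\le\frac2K(h')^{3/2}\ \text{ on }\R\setminus\{0\},\qquad
 h=K\sqrt{h'}\ \text{ on }(-\infty,0].
\end{equation}
For $d\in\R^n$ and $\theta\in\R$, put
\begin{equation}\label{eq:Psi}
 \Psi(d,\theta):=\frac\theta2+\sum_{i=1}^n\bigl[h(d_i-\theta)+h(-d_i-\theta)\bigr].
\end{equation}
Since $h(s)\ge\max\{s,0\}\ge s/2$, every state satisfies
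\begin{equation}\label{eq:domination}
 \norm d_\infty\le2\Psi(d,\theta).
\end{equation}
The algorithm starts at $D_0:=0$ and $\theta_0:=K\sqrt n$. On seeing $v_t$, it chooses
\begin{equation}\label{eq:rule}
 (x_t,z_t)\in\{\pm1\}^2\quad\text{minimizing}\quad
 \Psi(D_{t-1}+x_tv_t/\sigma,\ \theta_{t-1}+z_t),
\end{equation}
with ties resolved in a fixed order. It then sets $D_t:=D_{t-1}+x_tv_t/\sigma$ and $\theta_t:=\theta_{t-1}+z_t$.

\paragraph{Weights and the two sources of drift.}
At a state $(d,\theta)$, define the upper and lower weights and their total mass by
\begin{equation}\label{eq:weights}
 u_i:=h'(|d_i|-\theta),\qquad \ell_i:=h'(-|d_i|-\theta),\qquad m:=\sum_i(u_i+\ell_i).
\end{equation}
Then $0<\ell_i\le u_i\le1$. The gradient $a:=\nabla_d\Psi$ satisfies $|a_i|=u_i-\ell_i$, and $\partial_\theta\Psi=\frac12-m$.

To first order, the rule gains $|\inp aY|$ from the sign and $|m-\frac12|$ from the threshold. By \eqref{eq:h}, the second-order loss is of order $B/K$, where
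\[
 B:=\sum_ib_i,\qquad b_i:=u_i^{3/2}+\ell_i^{3/2}.
\]
The proof rests on two bounds for $B$:
\begin{equation}\label{eq:B}
 B\le m,\qquad B\le2\sqrt m\,\norm u_2.
\end{equation}
The first holds because the weights are at most one. The second follows from $b_i\le2\sqrt{u_i}\,u_i$ and Cauchy--Schwarz. We use the first when $m$ is far from $\frac12$ and the second when it is close.

\section{Common estimates}
\label{sec:common}

The first lemma measures the gain from the sign.

\begin{lemma}[Projections]\label{lem:projection}
If $Y$ satisfies \eqref{eq:Y} and $\norm a_2\le1$, then
\[
 \E\bigl[1-e^{-|\inp aY|/4}\bigr]\ge\frac{256}K\norm a_2.
\]
\end{lemma}
\begin{proof}
We may assume $a\ne0$. Put $\hat a:=a/\norm a_2$ and $S:=\inp{\hat a}Y$. Since $1-e^{-y}\ge y/2$ on $[0,1]$, the left side is at least $\frac18\norm a_2\,\E\min\{|S|,1\}$. It therefore suffices to show that $\E\min\{|S|,1\}\ge2^{-10}\sigma^{-3}$.

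Let $W:=Y-Y'$, where $Y'$ is an independent copy of $Y$, and put $Z:=\inp{\hat a}W$. The $W_i$ are independent and centered, with $\E W_i^2=2\sigma^{-2}$ and $\E W_i^6\le2^6\cdot6!$. By Cauchy--Schwarz, $\E W_i^4\le(\E W_i^2\,\E W_i^6)^{1/2}\le304/\sigma$. Thus
\[
 \E Z^2=2\sigma^{-2},\qquad \E Z^4\le\max_i\E W_i^4+3(\E Z^2)^2\le2^9/\sigma.
\]
For $0<\tau\le1$ we have $\tau Z^2-\tau^2Z^4\le\min\{Z^2,\frac14\}\le\min\{|Z|,1\}$. The triangle inequality and the choice $\tau=2^{-9}/\sigma$ give
\[
 2\,\E\min\{|S|,1\}\ge\E\min\{|Z|,1\}\ge2\tau\sigma^{-2}-2^9\tau^2/\sigma=2^{-9}\sigma^{-3}.\qedhere
\]
\end{proof}

The second lemma turns drift into a tail bound at a fixed time.

\begin{lemma}[Terminal bound]\label{lem:terminal}
Let $(\Psi_t)_{t\ge0}$ be adapted with $\Psi_0\le H$, let $0<\delta\le1$, and put $\Lambda_t:=\log\E[e^{(\Psi_t-\Psi_{t-1})/8}\mid\Fc_{t-1}]$. Suppose that, almost surely for each $t$, either $\Lambda_t\le-\delta$, or else $\Lambda_t\le1$ and $\Psi_{t-1}\le H$. Then for all $T$ and $r\ge0$,
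\[
 \P\bigl(\Psi_T>H+8\log(2e/\delta)+8r\bigr)\le e^{-r}.
\]
\end{lemma}
\begin{proof}
With $J:=e^{1+H/8}$, we have $e^{\Psi_0/8}\le J$ and $\E e^{\Psi_t/8}\le e^{-\delta}\,\E e^{\Psi_{t-1}/8}+J$. Hence $\E e^{\Psi_T/8}\le J/(1-e^{-\delta})\le2J/\delta$, and Markov's inequality applies.
\end{proof}

\section{Online discrepancy in the dense regime}
\label{sec:dense}

Fix a state $(d,\theta)$ and an input $Y$ satisfying \eqref{eq:Y}. Let $\Delta$ be the change in $\Psi$ under the rule \eqref{eq:rule}, and put
\[
 \Lambda:=\log\E e^{\Delta/8},\qquad G:=\E\bigl[1-e^{-|\inp aY|/4}\bigr]\ge0.
\]

\begin{lemma}[One step]\label{lem:step}
At every state,
\[
 \Lambda\le-\frac18\Bigl|m-\frac12\Bigr|-\frac G2+\frac{8B}K.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:h}, $\log h'$ is $(2/K)$-Lipschitz, so $h''(s+y)\le(2/K)h'(s)^{3/2}e^{3|y|/K}$ wherever it is defined. Taylor's theorem, together with $0<h'\le1$ and $3/K\le\frac14$, gives for all $s,y\in\R$
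\begin{equation}\label{eq:taylor}
 h(s+y)-h(s)-h'(s)y\le\min\bigl\{|y|,\ K^{-1}h'(s)^{3/2}y^2e^{|y|/4}\bigr\}.
\end{equation}
Under any of the four moves $(x,z)$, the arguments $\pm d_i-\theta$ change by at most $N_i:=|Y_i|+1$. Therefore $\Psi$ increases by at most $x\inp aY+z(\frac12-m)+\sum_iR_i$, where
\[
 R_i:=\min\bigl\{2N_i,\ K^{-1}b_iN_i^2e^{N_i/4}\bigr\}.
\]
The $R_i$ do not depend on the move, so the best move satisfies
\begin{equation}\label{eq:increment}
 \Delta\le-|\inp aY|-\bigl|m-\tfrac12\bigr|+\sum_iR_i.
\end{equation}
Since $y^2\le9e^{y/4}$ for $y\ge0$, we have $\E[N_i^2e^{3N_i/4}]\le9\,\E e^{N_i}\le18e<64$. Using $e^y\le1+ye^y$ and both bounds on $R_i$,
\begin{equation}\label{eq:remainder}
 \E e^{R_i/4}\le1+\tfrac14\E\bigl[R_ie^{R_i/4}\bigr]
 \le1+\frac{b_i}{4K}\E\bigl[N_i^2e^{3N_i/4}\bigr]\le e^{16b_i/K}.
\end{equation}
The $R_i$ are independent, so \eqref{eq:increment} and Cauchy--Schwarz yield
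\[
 \E e^{\Delta/8}\le e^{-|m-1/2|/8}\,(1-G)^{1/2}\,e^{8B/K}.
\]
Taking logarithms proves the lemma.
\end{proof}

\begin{lemma}[Dense drift]\label{lem:drift}
At every state, either $\Lambda\le-1/(K\sqrt n)$, or else $\Lambda\le1$ and $\Psi(d,\theta)\le4K\sqrt n$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:step} and \eqref{eq:B} in three cases.

\smallskip\noindent
\emph{Case 1: $m\le\frac14$ or $m\ge1$.}
Here $|m-\frac12|\ge\frac14$ and $B\le m\le2|m-\frac12|$. Thus
\[
 \Lambda\le-\Bigl(\frac18-\frac{16}K\Bigr)\Bigl|m-\frac12\Bigr|\le-\frac1{64}\le-\frac1{K\sqrt n}.
\]

\noindent
\emph{Case 2: $\frac14<m<1$ and $\theta\ge4K\sqrt n$.}
The lower weights satisfy $\ell_i\le h'(-\theta)\le K^2/\theta^2\le1/(16n)$, while $\norm u_1\ge m/2\ge\frac18$. Hence $\norm u_2\ge1/(8\sqrt n)\ge2\norm\ell_2$, and so
\[
 \tfrac12\norm u_2\le\norm{u-\ell}_2=\norm a_2\le m<1.
\]
Lemma~\ref{lem:projection} gives $G\ge128\norm u_2/K$, and $B\le2\norm u_2$. Thus
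\[
 \Lambda\le-\frac{64-16}K\norm u_2\le-\frac6{K\sqrt n}.
\]

\noindent
\emph{Case 3: $\frac14<m<1$ and $\theta<4K\sqrt n$.}
Here $\Lambda\le8m/K\le1$. Every weight is less than one, so all $2n$ arguments of $h$ are negative, and there $h=K\sqrt{h'}$. By Cauchy--Schwarz,
\[
 \Psi(d,\theta)\le2K\sqrt n+K\sqrt{2nm}\le4K\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put $\Psi_t:=\Psi(D_t,\theta_t)$. Initially, $\Psi_0\le\theta_0/2+2nK^2/\theta_0\le4K\sqrt n$. Given $\Fc_{t-1}$, the state is fixed and $v_t/\sigma$ satisfies \eqref{eq:Y}. By Lemma~\ref{lem:drift}, we may apply Lemma~\ref{lem:terminal} with $H=4K\sqrt n$ and $\delta=1/(K\sqrt n)$. As $8\log(2eK\sqrt n)\le K\sqrt n$, we obtain $\Psi_T\le5K\sqrt n+8r$ with probability at least $1-e^{-r}$. On this event, \eqref{eq:domination} gives
\[
 \Bigl\|\sum_{t=1}^Tx_tv_t\Bigr\|_\infty=\sigma\norm{D_T}_\infty\le10\sigma K\sqrt n+16\sigma r.
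\]
This is the claim with $C=10\cdot2^{21}$. Each arrival requires four evaluations of the sum \eqref{eq:Psi}, which take $O(n)$ operations.
\end{proof}

The proof uses only the conditional law of $v_t$ given $\Fc_{t-1}$. The theorem therefore remains true if this law depends on the past, provided that $v_t/\sigma$ satisfies \eqref{eq:Y} conditionally.

\section{Online discrepancy in the sparse regime}
\label{sec:sparse}

Put $p:=k/n$ and $L:=K\log(1/p)$. In this section, $h$ denotes the function
\[
 h(s):=\begin{cases}
 pK^2/(K-s),&s\le0,\\
 pKe^{s/K},&0\le s\le L,\\
 K+s-L,&s\ge L,
 \end{cases}
\]
which agrees with the earlier one when $p=1$. It is continuously differentiable. With $f(q):=q\min\{1,\sqrt{q/p}\}$, direct differentiation gives the analogue of \eqref{eq:h}:
\begin{equation}\label{eq:hp}
 0<h'\le1,\qquad 0\le h''\le\frac2Kf(h')\ \text{ on }\R\setminus\{0,L\},\qquad
 h\le K\bigl(\sqrt{ph'}+h'\bigr)\ \text{ on }(-\infty,L].
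\end{equation}
Define $\Psi$, $u$, $\ell$, $m$ and $a$ as before from the new $h$. Since $h(s)\ge\max\{s-L,0\}$,
\begin{equation}\label{eq:dominationp}
 \norm d_\infty\le2\Psi(d,\theta)+L.
\end{equation}
The rule is \eqref{eq:rule} with threshold steps $z_t\in\{\pm p\}$, started at $\theta_0:=K\sqrt k$.

A normalized input is now $X=\xi\odot Y$, where $Y$ satisfies \eqref{eq:Y} and is independent of the mask $\xi$. We keep the notation $\Delta$ and $\Lambda$, and set
\[
 G:=\E\bigl[1-e^{-|\inp aX|/4}\bigr],\qquad b_i:=f(u_i)+f(\ell_i),\qquad B:=\sum_ib_i\le m.
\]

\begin{lemma}[One sparse step]\label{lem:stepp}
At every state,
\[
 \Lambda\le-\frac p8\Bigl|m-\frac12\Bigr|-\frac G2+\frac{8pB}K.
\]
\end{lemma}
\begin{proof}
The function $f$ is increasing, with $f(q)\le q$ and $f(\gamma q)\le\gamma^{3/2}f(q)$ for $\gamma\ge1$. So $\log h'$ is again $(2/K)$-Lipschitz, and \eqref{eq:taylor} holds with $f(h'(s))$ in place of $h'(s)^{3/2}$. Define $R_i$ as before, with $N_i:=|X_i|+p$. Then
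\[
 \Delta\le-|\inp aX|-p\bigl|m-\tfrac12\bigr|+\sum_iR_i.
\]
Conditioning on $\xi_i$ gives $\E[N_i^2e^{3N_i/4}]\le18ep+p^2e^{3/4}\le64p$. The computation \eqref{eq:remainder} now yields $\E e^{R_i/4}\le e^{16pb_i/K}$, and Cauchy--Schwarz finishes the proof as in Lemma~\ref{lem:step}.
\end{proof}

\begin{lemma}[Sparse drift]\label{lem:driftp}
At every state, either $\Lambda\le-p/(4nK)$, or else $\Lambda\le1$ and $\Psi(d,\theta)\le5K\sqrt k$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:stepp} in the same three cases.

\smallskip\noindent
\emph{Case 1: $m\le\frac14$ or $m\ge1$.}
As before, $B\le2|m-\frac12|$ and $|m-\frac12|\ge\frac14$, so $\Lambda\le-p/64$.

\smallskip\noindent
\emph{Case 2: $\frac14<m<1$ and $\theta\ge4K\sqrt k$.}
Again $\ell_i\le pK^2/\theta^2\le1/(16n)$ and $\norm u_1\ge\frac18$. Put
\[
 \beta_i:=\min\{1,\sqrt{u_i/p}\},\qquad Q:=\sum_iu_i\beta_i=\sum_if(u_i).
\]
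Then $B\le2Q$. Since $\beta_i\ge u_i$, we also have $Q\ge\norm u_2^2\ge1/(64n)$. The sequences $(u_i)$ and $(\beta_i)$ are similarly ordered, so Chebyshev's sum inequality gives $Q\ge\norm\beta_1/(8n)\ge2\sum_i\ell_i\beta_i$. Consequently $\sum_i|a_i|\beta_i\ge Q/2$.

By Cauchy--Schwarz and $\beta_i\le1$, every mask satisfies
\[
 \norm{\xi\odot a}_2\ge\sum_i\xi_i|a_i|\beta_i\Bigl(1+\sum_{j\ne i}\xi_j\beta_j^2\Bigr)^{-1/2}.
\]
The inner sum is independent of $\xi_i$, and its mean is at most $p\sum_j\beta_j^2\le\norm u_1\le1$. Jensen's inequality gives
\[
 \E\norm{\xi\odot a}_2\ge\frac p{\sqrt2}\sum_i|a_i|\beta_i\ge\frac{pQ}3.
\]
Since $\norm{\xi\odot a}_2\le m<1$, Lemma~\ref{lem:projection} applies conditionally on $\xi$ and shows that $G\ge256pQ/(3K)$. Thus
\[
 \Lambda\le-\Bigl(\frac{128}3-16\Bigr)\frac{pQ}K\le-\frac p{4nK}.
\]

\noindent
\emph{Case 3: $\frac14<m<1$ and $\theta<4K\sqrt k$.}
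Here $\Lambda\le8pm/K\le1$. Every weight is less than one, so all arguments of $h$ are below $L$. By \eqref{eq:hp} and Cauchy--Schwarz,
\[
 \Psi(d,\theta)\le2K\sqrt k+K\bigl(\sqrt{2npm}+m\bigr)\le5K\sqrt k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The initial potential is at most $\theta_0/2+2npK^2/\theta_0\le5K\sqrt k$. Apply Lemma~\ref{lem:terminal} with $H=5K\sqrt k$ and $\delta=p/(4nK)$. By \eqref{eq:dominationp}, with probability at least $1-e^{-r}$,
\[
 \norm{D_T}_\infty\le10K\sqrt k+L+16\log(8enK/p)+16r.
\]
Since $p\ge1/n$, the two middle terms are $O(K\log(2n))$. Multiplying by $\sigma$ proves the theorem.
\end{proof}

\section{Implementation of the signing rules}

Both rules store the $n+1$ numbers $(D_t,\theta_t)$ and evaluate $h$ at $8n$ points per arrival. As in \cite{Wen26a}, we count operations on real numbers and make no claim about bit complexity. The dense rule takes one square root at the start and afterwards needs only the four arithmetic operations and comparisons. The sparse rule also takes one logarithm at the start and evaluates $O(n)$ exponentials per arrival. Neither rule uses the horizon, the confidence level, or the input laws.

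\end{document}
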